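\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{definition}{\begin{defn}}{\hfill$\blacktriangle$\end{defn}}
\renewcommand\qedsymbol{$\blacksquare$}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
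\newcommand{\bP}{\mathbf{P}}
\newcommand{\Sfree}{S_{\mathrm{free}}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{Completeness of the Batalin-Vilkovisky Formalism\\ for Algebraic Quantum $L_\infty$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An equality of effective actions is an infinite list of identities between sums of Feynman graphs. We prove that for polynomial, and more generally algebraic, actions in finitely many variables it always has a finite geometric cause. After adding two free fields and spectator fields in a compact Lie group, the two theories become two gauge fixings of one closed half-density built from algebraic functions. Likewise, a Feynman expansion vanishes if and only if its integrand becomes a sum of Schwinger-Dyson derivatives of algebraic functions. These are Kontsevich-Zagier theorems for divergent perturbation series. The proofs rest on an extension of a theorem of Ayoub to several variables and all cohomological degrees, and on a division theorem for Laplace transforms.
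\end{abstract}

\tableofcontents

\section{Introduction}

A quantum $L_\infty$ algebra on a $(-1)$-shifted symplectic vector space $V$ is an action $S$ for which the half-density $e^{S/\hbar}$ is killed by the Batalin-Vilkovisky operator $\Delta$ \cite{Zwi93}. Integration along a reduction $V\twoheadrightarrow R$, the BV pushforward, produces an effective action on $R$. Jurčo, Pulmann and Zika \cite{JPZ24} identified this operation with a composition in a linear version of Ševera's category \cite{Sev04}. They call two quantum $L_\infty$ algebras \emph{related} if their effective actions on a common $R$ agree. They raised the possibility of accidental equalities of effective actions, and the problem of deriving related theories from a common parent.

The basic mechanism which makes two pushforwards agree is independence of the gauge fixing, that is, Stokes' theorem \cite{Sch93}. One finds a closed half-density depending on an additional field $t$, such that the gauge fixings $t=0$ and $t=1$ give the two theories. Is this mechanism complete? If arbitrary formal series are allowed, it is, because the pushforward is part of a deformation retract. But the resulting homotopy is itself an infinite sum over graphs, and checking it is no easier than checking the identity. The question acquires content when the theories are given by finite formulas and one asks for a homotopy of the same kind.

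For example, let $p(x)=-x^2/2+x^3/6$. All loop corrections to
\[
\int (2-x_1-x_2)\,e^{(p(x_1)-p(x_2))/\hbar}\,dx_1\,dx_2
\]
cancel. The usual explanation is that the Wronskian of the Airy equation is constant, and this argument does not produce a homotopy of integrands. Whether every identity between integrals follows from Stokes' theorem is the question asked by Kontsevich and Zagier for periods \cite{KZ01}.
\medskip

In this paper, we answer it for perturbative BV integrals. A half-density is \emph{algebraic} if it is a finite sum of terms $a\,e^{S/\hbar}$, where $a$ and $S$ are algebraic functions of the fields and $\hbar$ (Definition \ref{def:alg}). This covers all polynomial quantum $L_\infty$ algebras and their polynomial observables. Let $\gamma_n$ be the half-density of a trivial theory, consisting of two free fields and a $U(2)^n$-valued field with zero action and the Haar measure. We call these fields \emph{spectators}.

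\begin{theorem}[Completeness]\label{thm:main}
Let $V$ be finite-dimensional, let $L\colon V\twoheadrightarrow R$ be a non-degenerate reduction, and let $\mu_0,\mu_1$ be $\Delta$-closed algebraic half-densities on $V$. The following are equivalent.
\begin{enumerate}
\item The pushforwards of $\mu_0$ and $\mu_1$ along $L$ are equal.
\item For some $n$, there is a $\Delta$-closed algebraic half-density on
\[V\times T^*[-1]\big(\RR^2\times U(2)^n\times\RR_t\big)\]
which restricts to $\mu_t\otimes\gamma_n$ for $t=0,1$, and whose pushforward to $R\times T^*[-1]\RR_t$ is constant in $t$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:relations} deduces a geometric characterization of the relations of \cite{JPZ24} between algebraic quantum $L_\infty$ algebras. There is also a gauge-fixed statement, which needs no BV language. Give the integration variables $x=(x_1,\dots,x_d)$ and the parameters $y$ weight $1$, and give $\hbar$ weight $2$.

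\begin{theorem}[Completeness of the Schwinger-Dyson equations]\label{thm:SD}
Let $a$ and $S$ be algebraic power series in $x,y,\hbar$, with $S=-\frac12\sum x_i^2+(\text{weight}\ge3)$. Put $S^+=S-\frac12(x_{d+1}^2+x_{d+2}^2)$. The Feynman expansion of $\int a\,e^{S/\hbar}dx$ vanishes if and only if, for some $n$,
\[
a=\sum_{i=1}^{d+2}\Big(\hbar\frac{\partial h_i}{\partial x_i}+\frac{\partial S^+}{\partial x_i}h_i\Big)+\sum_b X_b\,k_b .
\]
Here the $X_b$ are left-invariant vector fields on $U(2)^n$. Up to a power of $\hbar$, the $h_i$ and $k_b$ are algebraic power series in $x_1,\dots,x_{d+2},y,\hbar$ whose coefficients are regular functions on $GL_2^n$.
\end{theorem}

Without spectators this is false already for $d=1$ (Example \ref{ex:needed}). Products of Feynman expansions are Feynman expansions by Fubini's theorem, so Theorem \ref{thm:main} also accounts for all polynomial identities between them.

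\subsection{Content of the paper}
In the second section, we define algebraic half-densities and their homotopies, and reduce Theorem \ref{thm:main} to Gaussian exponents.

In the third section, we study integrals of algebraic series over cubes and tori. We show that they are exactly the power series of geometric origin, and that Stokes' theorem gives all their linear relations and higher syzygies (Theorem \ref{thm:stokes}). The step which uses motivic homotopy theory is in the appendix.

In the fourth section, we pass to divergent series by a Laplace transform. The difficulty is that $\hbar$ is both the Laplace parameter and an argument of the integrand. Theorem \ref{thm:division} shows that this creates no new relations.

In the fifth section, we prove Theorems \ref{thm:main} and \ref{thm:SD} and apply them to quantum $L_\infty$ algebras.

\subsection{Related and future work}

\subsubsection{Morphisms of quantum $L_\infty$ algebras}
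Homotopies of half-densities are studied in \cite{JPZ26}, where theories with isomorphic effective actions are obtained as reductions of a larger theory by means of formal field redefinitions. Cattaneo and Mnev \cite{CM26} study the pushforward as a quasi-isomorphism. These constructions use formal series. Since the effective action of a polynomial action is usually divergent, they do not preserve algebraicity.

\subsubsection{Periods}
The closest earlier result is Ayoub's relative Kontsevich-Zagier theorem \cite{Ayo15}. In the algebraic form of \cite{Ayo19}, it says that the kernel of integration over cubes and tori, on algebraic Laurent series in one variable, is spanned by Stokes relations. The complex of Section \ref{sec:geometric} is modelled on his. Theorem \ref{thm:stokes} allows any number of variables, does not invert them, and computes the cohomology in all degrees. We need this because the fields are among the variables, and because the complex is coupled to the BV differential.

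For families of periods over bases of higher dimension, a version of the conjecture in terms of Nori motives is proved in \cite{BT22}. Sheaves of geometric origin go back to \cite{BBD82}, and their use in motivic Galois theory is developed in \cite{Ayo21}. The description of motivic pullbacks by Henselizations in the appendix follows ideas of \cite{Lev07,DKO20}.

\subsubsection{Divergent series}
Theorem \ref{thm:division} is a functional analogue of the division and lifting theorems of André and Beukers for $E$-functions \cite{And00,Beu06}. Our proof uses regularity of $D$-modules in place of arithmetic.

\subsubsection{Open questions}
We treat equality of effective actions. Effective actions which are only formally isomorphic would require an analogue of Theorem \ref{thm:main} for degenerate critical points. Our homotopies are half-densities which need not be single exponentials, and we do not track their ghost number. We have no bound for $n$, and we do not know whether free spectators alone suffice.

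\section{Algebraic Half-Densities}\label{sec:halfdens}

All vector spaces of fields are finite-dimensional, and scalars are extended to $\CC$.

\subsection{Algebraic Series}

\begin{definition}
Let $z=(z_1,\dots,z_N)$ and let $Y$ be a smooth connected variety. The ring of \textbf{algebraic series} $A_z(Y)$ consists of the elements of $\cO(Y)[[z]]$ which are algebraic over $\CC(Y)(z)$. For disconnected $Y$ we take the product over the components. We put $A_z=A_z(\mathrm{pt})$.
\end{definition}

Let $Y$ be affine. By the Artin-Popescu approximation theorem \cite[Tag 0AH5]{Sta}, $A_z(Y)$ is the Henselization of $\cO(Y)[z]$ along $(z)$. Thus
\begin{equation}\label{eq:hensel}
A_z(Y)=\colim_T\cO(T),
\end{equation}
where $T$ runs over the affine étale neighbourhoods of $0\times Y$ in $\Af^N\times Y$. It follows that algebraic series are stable under differentiation, under pullback along maps $Y'\to Y$, and under substitutions $z_i\mapsto g_i\in(z')A_{z'}(Y)$. They also satisfy the implicit function theorem. Spreading out $T$ shows that the coefficients of an element of $A_z$ lie in a finitely generated subring of $\CC$.

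\subsection{Half-Densities as Differential Forms}

Let $V$ be a $(-1)$-shifted symplectic vector space with a compatible differential $Q$ and corresponding quadratic action $\Sfree$. A \textbf{non-degenerate reduction} $L\colon V\twoheadrightarrow R$ is a surjective linear Lagrangian relation such that $\Sfree$ is non-degenerate on $I=\Ker L$. Then $V=R\oplus I\oplus QI$, and $\Sfree$ is the sum of a quadratic form on $R$ and one on $I$ \cite[Sec.~3.3]{JPZ24}. Choose linear coordinates $y,x,\beta$ on the even parts of $R,I,QI$ so that the restriction of $\Sfree$ to $E=V_{\mathrm{even}}$ is
\[
F_0=c_0(y)-q(x),\qquad q(x)=\tfrac12(x_1^2+\dots+x_d^2).
\]
The coordinates have weight $1$ and $\hbar$ has weight $2$. Let $\cF$ be the completion of $\CC[y,x,\beta,\hbar^{\pm1}]$ with respect to the weight. It is an integral domain, and it contains $e^{f/\hbar}$ for every power series $f$ of weight at least $3$.

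Each odd coordinate on $V$ is conjugate to an even one. The odd Fourier transform therefore identifies half-densities on $V$ with differential forms on $E$, and $\Delta$ with the de Rham differential \cite{Khu04}, \cite[Sec.~2.5]{Sev26}. Since $\Sfree-F_0$ is nilpotent, the half-densities of \cite{JPZ24}, multiplied by $e^{\Sfree/\hbar}$, become the forms $e^{F_0/\hbar}\alpha$ where $\alpha$ has coefficients in $\cF$.

Let $\langle-\rangle_x$ be the Gaussian average. In each variable it sends $x_i^{2k}$ to $(2k-1)!!\,\hbar^k$ and odd powers to zero. Define an operation $\int$ by pulling back to $\beta=0$, discarding the terms of degree less than $d$ in $dx$, and setting
\[
\int e^{F_0/\hbar}g\;dy_J\wedge dx_1\cdots dx_d=e^{c_0/\hbar}\langle g\rangle_x\,dy_J .
\]
It is a chain map, since $\langle(\hbar\partial_i-x_i)g\rangle_x=0$. For $R=0$ it kills exact half-densities and the vanishing ideal of $I$. These two properties determine the BV integral up to a factor, and for general $R$ one tensors with the identity \cite[Sec.~3.4]{JPZ24}. Hence $\int$ is the pushforward along $L$, up to a non-zero normalization.

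\begin{definition}\label{def:alg}
Let $Y$ be a smooth affine variety, and give its functions weight $0$. An \textbf{algebraic half-density} on $V\times T^*[-1]Y$ is a finite sum
\[
\sum_j e^{(F_0+f_j)/\hbar}\alpha_j ,
\]
where $f_j\in A_{y,x,\beta,\hbar}(Y)$ has weight at least $3$, and $\alpha_j$ is a form on $E\times Y$ with coefficients in $A_{y,x,\beta,\hbar}(Y)[\hbar^{-1}]$.

A quantum $L_\infty$ algebra $S$ on $V$ is \textbf{algebraic} if it is a polynomial in the odd coordinates with coefficients in $A_{y,x,\beta,\hbar}$.
\end{definition}

If $S$ is algebraic, then so is the half-density $e^{S/\hbar}$. Indeed, $S-\Sfree$ has weight at least $3$, and $S-S|_E$ is nilpotent.

\subsection{Spectators and Homotopies}

Let $V^+$ be $V$ with two additional even fields $x_{d+1},x_{d+2}$ and their antifields. Their free action is $-u$, where $u=\frac12(x_{d+1}^2+x_{d+2}^2)$. Let $\vol$ be the invariant volume form on $GL_2^n$ with integral $1$ over $U(2)^n$, and put
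\[
\gamma_n=e^{-u/\hbar}\,dx_{d+1}\wedge dx_{d+2}\wedge\vol .
\]
We extend $\int$ by also taking the Gaussian average in the new fields and integrating over $U(2)^n$. Then $\int\mu\wedge\gamma_n=\int\mu$. The precise meaning of the second condition of Theorem \ref{thm:main} is the following.

\begin{definition}
Two closed algebraic half-densities on $V$ are \textbf{stably homotopic over $R$}, written $\mu_0\approx\mu_1$, if for some $n$ there is a closed algebraic half-density $M$ on $V^+\times T^*[-1](GL_2^n\times\Af^1_t)$ such that
\begin{enumerate}
\item the pullbacks of $M$ to $t=0$ and $t=1$ are $\mu_0\wedge\gamma_n$ and $\mu_1\wedge\gamma_n$,
\item the form $\int M$, in the variables $y$ and $t$, does not contain $dt$.
\end{enumerate}
\end{definition}

Since $\int M$ is closed, the second condition makes it independent of $t$. So $\mu_0\approx\mu_1$ implies $\int\mu_0=\int\mu_1$, which is the easy half of Theorem \ref{thm:main}.

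\begin{lemma}\label{lem:homotopy}
Let $\mu,\mu_0,\mu_1$ be closed algebraic half-densities on $V$.
\begin{enumerate}
\item The relation $\approx$ is an equivalence relation compatible with sums.
\item If $(\mu_1-\mu_0)\wedge\gamma_n=d\nu$, with $\nu$ algebraic and $\int\nu=0$, then $\mu_0\approx\mu_1$.
\item Let $\Phi$ be the substitution $\beta\mapsto0$, or a substitution $x\mapsto\varphi(y,x,\hbar)$ where $\varphi$ is algebraic and $\varphi-x$ has weight at least $2$. Then $\Phi^*\mu\approx\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We can increase $n$ by multiplying with volume forms, and then homotopies can be added. Symmetry follows from $t\mapsto1-t$. If $M$ joins $\mu_0$ to $\mu_1$ and $M'$ joins $\mu_1$ to $\mu_2$, then $M+M'-\mu_1\wedge\gamma_n$ joins $\mu_0$ to $\mu_2$. For the second claim, take $M=\mu_0\wedge\gamma_n+d(t\nu)$.

For the third claim, pull $\mu$ back along $\beta\mapsto t\beta$, respectively $x\mapsto x+t(\varphi-x)$, and multiply by $\gamma_n$. The result is closed. It is algebraic because $F_0$ changes only by terms of weight at least $3$. In the first case, $dt$ disappears on pulling back to $\beta=0$. In the second case, the differentials $dt,dx_1,\dots,dx_d$ all come from the pullbacks of the $d$ forms $dx_i$, so no term contains all $d+1$ of them.
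\end{proof}

\subsection{Reduction to Gaussian Exponents}

\begin{lemma}[Morse lemma]\label{lem:morse}
Let $f\in A_{y,x,\hbar}$ have weight at least $3$. There is an algebraic substitution $x\mapsto\varphi=x+(\text{weight}\ge2)$, with algebraic inverse, which transforms $-q+f$ into $-q+c$ for some $c\in A_{y,\hbar}$ of weight at least $3$.
\end{lemma}
\begin{proof}
The equation $x=\partial_xf$ has an algebraic solution $x^*(y,\hbar)$ of weight at least $2$. Let $c$ be the value of $-q+f$ at $x^*$. Taking difference quotients, we write $(-q+f)(x^*+x)=c-\frac12x^{T}Hx$ with an algebraic symmetric matrix $H=1+(\text{weight}\ge1)$. If $\psi$ is the inverse of $x\mapsto H^{1/2}x$, then $\varphi=x^*+\psi$ has the required properties.
\end{proof}

Let $\mathcal Z\subset\cF$ be the ring of series in $\CC[[y,x,\beta,\hbar]][\hbar^{-1}]$ whose coefficients lie in some finitely generated subring of $\CC$. It contains the algebraic series and is stable under derivatives. It is stable under $\langle-\rangle_x$, because the Gaussian moments have integer coefficients.

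\begin{lemma}\label{lem:indep}
If $f_1,\dots,f_l\in A_{y,x,\beta,\hbar}$ are distinct and of weight at least $3$, then the $e^{f_j/\hbar}$ are linearly independent over $\mathcal Z$.
\end{lemma}
\begin{proof}
Take a shortest relation over the fraction field of $\mathcal Z$, divide it by one of its terms, and differentiate. By minimality we obtain $\phi=(f_i-f_j)/\hbar$ with $i\ne j$, and a quotient $Z$ of two non-zero elements of $\mathcal Z$, such that $(\partial+\partial\phi)Z=0$ for every partial derivative $\partial$, including $\partial_\hbar$. Since $\phi$ is non-zero and has positive weight, we can choose $\partial$ with $\partial\phi\neq0$.

All these series have coefficients in one finitely generated ring. Reduce modulo a maximal ideal at which $\partial\phi$ and the numerator and denominator of $Z$ remain non-zero. The residue field has characteristic $p>0$, so $\partial^p=0$. Jacobson's formula gives
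\[
(\partial+\partial\phi)^p=\partial^p+(\partial\phi)^p+\partial^p\phi=(\partial\phi)^p .
\]
This operator does not kill $Z$, a contradiction.
\end{proof}

Call a half-density \textbf{Gaussian} if it has the form $e^{(F_0+c)/\hbar}\alpha$, where $c\in A_{y,\hbar}$ has weight at least $3$ and $\alpha$ is a form in $y,x$ with coefficients in $A_{y,x,\hbar}[\hbar^{-1}]$.

\begin{prop}\label{prop:normal}
Let $\mu$ be a closed algebraic half-density on $V$ with $\int\mu=0$. Then $\mu\approx\sum_c\mu_c$, a finite sum in which each $\mu_c$ is closed, Gaussian and satisfies $\int\mu_c=0$.
\end{prop}
\begin{proof}
Write $\mu$ as a sum of terms with distinct exponents. By Lemma \ref{lem:indep}, each term is closed. Apply to each term the substitution $\beta\mapsto0$ and then the substitution of Lemma \ref{lem:morse}. By Lemma \ref{lem:homotopy}, this does not change the stable homotopy class. Collecting the terms with the same $c$ gives closed Gaussian half-densities $\mu_c$ with $\sum_c\int\mu_c=0$. Each $\int\mu_c$ is $e^{(c_0+c)/\hbar}$ times a form with coefficients in $\mathcal Z$, so it vanishes by Lemma \ref{lem:indep}.
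\end{proof}

\section{Series of Geometric Origin}\label{sec:geometric}

In this section, $z=(z_1,\dots,z_N)$ is any list of variables and $D=D_z$ is the Weyl algebra. We write $\pi_+$ for the direct image of algebraic $D$-modules. Regular holonomic modules, with regularity at infinity included, are stable under subquotients, extensions, direct and inverse images, and tensor products \cite[Ch.~6]{HTT08}.

\subsection{Geometric $D$-Modules}

Let $X$ be smooth and $\pi\colon X\to\Af^N$ projective. The decomposition theorem \cite[6.2.5]{BBD82}, together with the Riemann-Hilbert correspondence, says that $\pi_+\cO_X$ is a direct sum of shifts of simple regular holonomic modules.

\begin{definition}
A holonomic $D$-module is \textbf{geometric} if each of its composition factors is, up to a shift, a direct summand of some such $\pi_+\cO_X$. A series $f\in\CC[[z]]$ is \textbf{of geometric origin} if $Df$ is geometric. These series form a $D$-module $\cG_z$.
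\end{definition}

Geometric modules are regular, and they are stable under subquotients and extensions.

\begin{lemma}\label{lem:geometric}
\begin{enumerate}
\item[]
\item If $T$ is smooth and quasi-projective and $g\colon T\to\Af^N$ is any morphism, then $g_+\cO_T$ has geometric cohomology.
\item If $f\in\CC[[z]]$ and $pf\in\cG_z$ for a non-zero polynomial $p$, then $f\in\cG_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an open embedding $j\colon T\to X$ such that $X$ is smooth and projective over $\Af^N$ and the boundary is a simple normal crossing divisor. Then $j_+\cO_T$ is an iterated extension of $\cO_X$ and the direct images of the structure sheaves of intersections of boundary components. This proves the first claim.

Applying it to $T=X\setminus\{p\circ\pi=0\}$ shows that $M[p^{-1}]$ is geometric whenever $M$ is. The second claim follows, since $f\in(D\,pf)[p^{-1}]$.
\end{proof}

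\subsection{The Stokes Complex}

For $Y$ smooth and affine, let $\cA(Y)=A_z(Y)\otimes_{\cO(Y)}\Omega^\bullet(Y)$, with the de Rham differential of $Y$. It is a complex of $D$-modules which are flat over $\CC[z]$. Let $s_i$ and $w_j$ be the coordinates on $\Af^m\times\Gm^n$. The \emph{faces} are the hypersurfaces $s_i=0$, $s_i=1$ and $w_j=1$. We write $\cA(\Af^m\times\Gm^n,\partial)$ for the forms whose pullback to every face vanishes.

\begin{definition}
The \textbf{Stokes complex} is
\[
\bP=\bP_z=\colim_{m,n}\ \cA(\Af^m\times\Gm^n,\partial)[m+n].
\]
The transition maps multiply by $ds_{m+1}$ and by $dw_{n+1}/2\pi iw_{n+1}$, with Koszul signs.
\end{definition}

The complex $\bP$ lies in degrees $\le0$. Integrating the coefficients of top forms over $[0,1]^m\times(S^1)^n$ defines a $D$-linear chain map $\bP\to\CC[[z]]$.

\begin{theorem}\label{thm:stokes}
Integration has image $\cG_z$, and $\bP_z\to\cG_z$ is a quasi-isomorphism.
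\end{theorem}

We will show that geometric modules cannot distinguish $\bP$ from $\CC[[z]]$. Let $X$ be smooth and $\pi\colon X\to\Af^N$ projective. For a complex $\mathcal N$ of $\CC[z]$-flat $D$-modules, let
\[
H(X,\mathcal N)=R\Gamma\big(X,\Omega_X^\bullet\otimes_{\CC[z]}\mathcal N\big)
\]
be the de Rham cohomology of $\pi^*\mathcal N$. The adjunction for proper maps \cite[Cor.~2.7.3]{HTT08} gives
\begin{equation}\label{eq:adj}
H(X,\mathcal N)\cong\RHom_D(\pi_+\cO_X,\mathcal N)[N-\dim X].
\end{equation}
Both sides commute with filtered colimits, so this applies to the unbounded complex $\bP$. The next statement is proved in the appendix.

\begin{prop}\label{prop:descent}
Suppose that the reduced fibre $\pi^{-1}(0)$ is a simple normal crossing divisor, possibly empty, with components $X_1,\dots,X_l$. Put $X_J=\bigcap_{j\in J}X_j$. Then restriction is a quasi-isomorphism
\[
H(X,\bP)\longrightarrow\holim_{J\neq\emptyset}H(X_J,\bP).
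\]
\end{prop}

\begin{cor}\label{cor:compare}
For every bounded complex $M$ with geometric cohomology, the map
\[\RHom_D(M,\bP)\to\RHom_D(M,\CC[[z]])\]
is a quasi-isomorphism.
\end{cor}
\begin{proof}
The property is stable under shifts, cones and direct summands. By \eqref{eq:adj}, it is therefore enough to compare $H(X,\bP)$ with $H(X,\CC[[z]])$ for $X$ smooth, connected and projective over $\Af^N$.

If $\pi(X)=\{0\}$, then $H(X,\mathcal N)=R\Gamma_{\mathrm{dR}}(X)\otimes\mathcal N/(z)\mathcal N$. The complex $\bP/(z)\bP$ is the colimit of the relative de Rham complexes of $(\Af^m\times\Gm^n,\partial)$. Integration identifies its cohomology with $\CC$, which settles this case.

Otherwise, choose a projective birational map $b\colon X'\to X$ such that $X'$ is as in Proposition \ref{prop:descent}. Since $\cO_X$ is a direct summand of $b_+\cO_{X'}$, we may assume $X=X'$. By the theorem on formal functions, $H(X,\CC[[z]])$ is the de Rham cohomology of the completion of $X$ along $\pi^{-1}(0)$. This is naturally the singular cohomology of $\pi^{-1}(0)$ \cite[Thm.~IV.1.1]{Har75}. By the Mayer-Vietoris sequence, Proposition \ref{prop:descent} thus also holds with $\CC[[z]]$ in place of $\bP$. All $X_J$ map to $0$, so we conclude by the first case.
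\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
Let $T$ be an affine étale neighbourhood of $0\times\Af^m\times\Gm^n$. Let $P_T\subset\Omega^\bullet_{T/\Af^N}[m+n]$ be the complex of forms vanishing on the faces. It is a complex of $D$-modules, and by \eqref{eq:hensel} every cocycle of $\bP$ comes from a cocycle of some $P_T$.

Let $T'$ be either $T$ or the preimage in $T$ of an intersection of faces. The complex $\Omega^\bullet_{T'/\Af^N}$ computes a shift of the direct image of $\cO_{T'}$, and $P_T$ is obtained from these complexes by finitely many shifts and cones. By Lemma \ref{lem:geometric}, $P_T$ has geometric cohomology. In particular, the image of $H^0(P_T)$ in $\CC[[z]]$ lies in $\cG_z$.

Let $P'\subset P_T$ be the kernel of integration. Its cohomology is geometric as well. The map $P'\to\bP$ becomes zero after composition with $\bP\to\CC[[z]]$. By Corollary \ref{cor:compare}, it is zero in the derived category, and hence on cohomology. Thus every cocycle of $\bP$ with zero integral is exact.

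Finally, if $f\in\cG_z$, then by Corollary \ref{cor:compare} the inclusion $Df\to\CC[[z]]$ factors through $\bP$ in the derived category. So $f$ is in the image of $H^0(\bP)$.
\end{proof}

\begin{cor}\label{cor:closure}
The space $\cG_z$ is an $A_z$-module containing $A_z$, and it has the following properties.
\begin{enumerate}
\item Let $f\in\cG_z$ and $g_1,\dots,g_N\in(z')\CC[z',s,w^{\pm1}]$. Then $\int_0^1ds\oint f(g)\,\frac{dw}{2\pi iw}$ lies in $\cG_{z'}$.
\item If $f\in\cG_{z,r}$, then its even part in $r$ is $f_2(z,r^2)$ for some $f_2\in\cG_{z,r}$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $f$ as the integral of an algebraic series. Multiplication by an element of $A_z$, substitution of $g$, and the operation $f\mapsto f_2$ all preserve algebraicity of the integrand.
\end{proof}

\section{Feynman Series}\label{sec:feynman}

\subsection{Specialization of Fourier Transforms}

The Fourier transform identifies the Weyl algebras in $v$ and $\tau$ by $\partial_v=\tau$ and $v=-\partial_\tau$. We use the following standard fact, see \cite[Sec.~V.2]{Sab07}.
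\begin{itemize}
\item[(F)] Let $K$ be a field of characteristic zero, and let $M$ be a holonomic $K[v]\langle\partial_v\rangle$-module which is regular at infinity. Then $M[\partial_v^{-1}]$ is a free $K[\tau^{\pm1}]$-module of finite rank.
\end{itemize}
Indeed, if an operator is regular at infinity, the leading coefficient of its Fourier transform is a monomial in $\tau$. So $M[\partial_v^{-1}]$ is finitely generated, and it is free because it carries a connection.

Let $\cR=\CC[\tau^{\pm1}][[z]]$, regarded as a $D_{z,v}$-module, and let $K=\CC(z)$.

\begin{prop}\label{prop:special}
Let $M\subset\cR$ be a regular holonomic $D_{z,v}$-submodule, and let $\cE$ be its $K[\tau^{\pm1}]$-span in $K\otimes_{\CC[z]}\cR$. If $Z\in\cE$ vanishes at $\tau=1$, then $Z\in(\tau-1)\cE$.
\end{prop}
\begin{proof}
By (F), applied to the generic fibre $M_K=K\otimes_{\CC[z]}M$, the module $\cE=M_K[\partial_v^{-1}]$ is free of finite rank over $K[\tau^{\pm1}]$. It has a flat connection $\nabla$ in the variables $z,\tau$. Evaluation at $\tau=1$ is a horizontal $K$-linear map from $\cE/(\tau-1)\cE$ to the fraction field $\widehat K$ of $\CC[[z]]$. Suppose that its kernel $\mathcal N$ has dimension $\rho\geq1$.
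\smallskip

\noindent\textbf{A horizontal tensor at $\tau=1$.} Let $\nu_1$ span $\Lambda^\rho\mathcal N\subset\mathcal N^{\otimes\rho}$. Then $\nabla\nu_1=\alpha\nu_1$ for a closed rational $1$-form $\alpha$ on $\Af^N$. Any such form can be written as $\alpha=d\phi+\sum a_i\,d\log p_i$, with $\phi\in K$, $a_i\in\CC$ and polynomials $p_i$. Let $\mathcal T=\cE^{\otimes\rho}$, the tensor power over $K[\tau^{\pm1}]$, with the flat connection
\[
\nabla'=\nabla-d(\tau\phi)-\sum a_i\,d\log p_i .
\]
Then $\nu_1\in\mathcal T/(\tau-1)\mathcal T$ is horizontal in the $z$-directions.
\smallskip

\noindent\textbf{Lifting the tensor.} Let $H^i$ be the de Rham cohomology of $(\mathcal T,\nabla')$ in the $z$-directions. We claim that $H^i$ is a filtered colimit of free $\CC[\tau^{\pm1}]$-modules of finite rank with connection.

Let $U\subset\Af^N$ be an affine open set on which $\phi$ is regular and the $p_i$ are invertible. The $\rho$-th tensor power of $M|_U$ over $\cO(U)$, twisted by $\prod p_i^{-a_i}$, is a regular holonomic module $M_U'$ on $U\times\Af^\rho$. Put $g=v_1+\dots+v_\rho+\phi$. The complex
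\[
\big(\Omega^\bullet_{U\times\Af^\rho}\otimes M'_U[\tau^{\pm1}],\ \nabla-\tau\,dg\big)
\]
computes the Fourier transform of $g_+M'_U$, localized at $\tau\ne0$. By (F), its cohomology modules are free of finite rank over $\CC[\tau^{\pm1}]$.

Now pass to the colimit over $U$. In the $v$-directions, the complex becomes the tensor product of $\rho$ copies of $\partial_v-\tau\colon M_K[\tau^{\pm1}]\to M_K[\tau^{\pm1}]$. Each copy is a free resolution of the free $K[\tau^{\pm1}]$-module $\cE$. So the colimit computes the modules $H^i$ up to a shift, which proves the claim.

In particular, $H^1$ has no $(\tau-1)$-torsion. The long exact sequence for multiplication by $\tau-1$ shows that $\nu_1$ lifts to some $\nu\in H^0\subset\mathcal T$. By the claim, $\nu$ lies in a $\nabla'_\tau$-stable free submodule of $H^0$ with a finite basis $e_1,\dots,e_l$. Solving a linear differential equation, we find $c_j\in\CC[[\tau-1]]$ such that $\sum c_je_j$ is $\nabla'_\tau$-horizontal and has the value $\nu_1$ at $\tau=1$. The $c_j$ are not all zero.
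\smallskip

\noindent\textbf{The contradiction.} The inclusion of $\cE$ in the first tensor factor gives an injection
\[
\iota\colon\mathcal T\longrightarrow(K\otimes\cR)\otimes\cE^{\otimes(\rho-1)}\subset\widehat K[[\tau-1]]\otimes\cE^{\otimes(\rho-1)} .
\]
The element $\sum c_j\iota(e_j)$ is killed by $\nabla_\tau-\phi$. It vanishes at $\tau=1$, because $\nu_1\in\mathcal N^{\otimes\rho}$. By uniqueness of solutions, it is zero.

Choose a basis of $\cE^{\otimes(\rho-1)}$, clear the denominators in $z$, and compare the coefficients of the monomials in $z$. The equation $\sum c_j\iota(e_j)=0$ becomes a homogeneous linear system for the $c_j$ with coefficients in $\CC[\tau^{\pm1}]$. It has a non-zero solution over $\CC((\tau-1))$, and hence one over $\CC[\tau^{\pm1}]$. This contradicts the injectivity of $\iota$.
\end{proof}

\subsection{The Division Theorem}

Let now $z=(y,\hbar)$, where $y$ is any list of variables, and let $u$ be one more variable. Define the formal Laplace transform
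\[
\cL\colon\CC[[z,u]]\to\CC[[z]],\qquad\sum_kb_k(z)u^k\mapsto\sum_kk!\,\hbar^kb_k(z).
\]
For any $B$, the equation $(1-\hbar\partial_u)C=B$ has the unique formal solution $C=\sum_k\hbar^k\partial_u^kB$, and $C|_{u=0}=\cL B$. This solution is usually divergent.

\begin{theorem}\label{thm:division}
If $B\in\cG_{z,u}$ and $\cL B=0$, then $C\in u\,\cG_{z,u}$.
\end{theorem}
\begin{proof}
Write $B=\sum b_ku^k$. By Corollary \ref{cor:closure}, applied to the derivatives of $B$, we have $b_k\in\cG_z$. Put
\[
\widetilde B=B(z,\hbar v)\in\CC[v][[z]],\qquad Z_B=\sum_kk!\,\hbar^kb_k\,\tau^{-k-1}\in\cR,
\]
and define $\widetilde C$ and $Z_C$ in the same way. Let $\mathrm{pr}\colon\cR\to\CC[v][[z]]$ send $\tau^{-k-1}$ to $v^k/k!$ and $\tau^k$ to $0$, for $k\ge0$. This map is $D_{z,v}$-linear and sends $Z_B$ to $\widetilde B$.

We check that $M=D_{z,v}Z_B$ is regular holonomic. Its image $D_{z,v}\widetilde B$ under $\mathrm{pr}$ is a subquotient of the inverse image of $D_{z,u}B$ under $u=\hbar v$, so it is regular holonomic. The elements of $M$ have degree in $\tau$ bounded above, and their $\tau$-coefficients lie in $\cG_z$. Hence the kernel of $\mathrm{pr}$ on $M$ is a finitely generated submodule of $\cG_z[\tau]$. The latter is the direct image of $\cG_z$ under the inclusion of $\{v=0\}$, so this kernel is regular holonomic too.

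Since $C|_{u=0}=\cL B=0$, we have $Z_B=(1-\tau)Z_C$. By Proposition \ref{prop:special}, $p\tau^jZ_C\in M$ for some non-zero polynomial $p(z)$ and some $j\geq1$. Also $(1-\tau^j)Z_C=(1+\dots+\tau^{j-1})Z_B\in M$. Therefore $pZ_C\in M$, and so $p\widetilde C\in D_{z,v}\widetilde B$.

The substitution $u=\hbar v$ identifies the two Weyl algebras after inverting $\hbar$. Hence $\hbar^ipC\in D_{z,u}B$ for some $i$. Now apply Lemma \ref{lem:geometric} to the power series $C/u$.
\end{proof}

\subsection{Gaussian Averages}

\begin{definition}
The space of \textbf{Feynman series} in the variables $y$ is $\cK_y=\cL(\cG_{y,\hbar,u})[\hbar^{-1}]$.
\end{definition}

It is an $A_{y,\hbar}$-module, stable under the $\partial/\partial y_i$. By Theorem \ref{thm:division}, the sequence
\begin{equation}\label{eq:laplace}
0\to u\,\cG_{y,\hbar,u}[\hbar^{-1}]\xrightarrow{\ 1-\hbar\partial_u\ }\cG_{y,\hbar,u}[\hbar^{-1}]\xrightarrow{\ \cL\ }\cK_y\to0
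\end{equation}
is exact.

\begin{lemma}\label{lem:gauss}
For a single variable $x$, there is an exact sequence
\[
0\to\cK_{y,x}\xrightarrow{\ \hbar\partial_x-x\ }\cK_{y,x}\xrightarrow{\ \langle-\rangle_x\ }\cK_y\to0 .
\]
\end{lemma}
\begin{proof}
We suppress $y$ and $\hbar$. Let $g=\cL B$, where $B(x,u)$ is of geometric origin. Define $B'$ and $B''$ by
\[
B'(2r^2,u)=\oint B\big(r(w+w^{-1}),u\big)\frac{dw}{2\pi iw},\qquad B''(u)=u\int_0^1B'\big(su,(1-s)u\big)\,ds .
\]
Both are of geometric origin by Corollary \ref{cor:closure}. For $B=x^{2k}u^l$ we get
\[
\cL B''=2^{-k}\tbinom{2k}{k}\,k!\,l!\,\hbar^{k+l+1}=\hbar\,\langle\cL B\rangle_x,
\]
and odd powers of $x$ give zero on both sides. Hence $\langle g\rangle_x=\hbar^{-1}\cL B''\in\cK_y$. The average is surjective because it is the identity on $\cK_y$. The first map is injective, as one sees in the lowest order in $\hbar$.

For exactness in the middle, we use the Mehler formula for the solution of Stein's equation:
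\[
h=-\int_0^1\Big\langle(\partial_xg)\big(sx+\sqrt{1-s^2}\,x'\big)\Big\rangle_{x'}ds\qquad\text{satisfies}\qquad(\hbar\partial_x-x)h=g-\langle g\rangle_x .
\]
This can be checked on the generating function $g=e^{\lambda x}$. It remains to show that $h\in\cK_{y,x}$.

By Corollary \ref{cor:closure}, the even part in $r$ of $(\partial_xB)(x+r,u)$ is $B_2(x,r^2,u)$, with $B_2$ of geometric origin. By the same corollary, $B_3=\int_0^1B_2(sx,(1-s^2)x'^2,u)\,ds$ is of geometric origin. Then $h=-\langle\cL B_3\rangle_{x'}$ lies in $\cK_{y,x}$ by the first paragraph.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{A Resolution of Feynman Series}

We return to the variables $y$ and $x=(x_1,\dots,x_d)$ of Section \ref{sec:halfdens}. For now, $u$ is an independent variable, and we regard $u=0$ as an additional face. With $\bP=\bP_{y,x,\hbar,u}$, put
\[
\mathbf C=e^{-(q+u)/\hbar}\,\big(u\bP\oplus\bP\,du\big)[\hbar^{-1}]\otimes\Lambda(dx).
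\]
Its differential is the de Rham differential in $x,u,s,w$. Define $\int\colon\mathbf C\to\cK_y$ on top forms by integrating over cubes and tori, then applying $\cL$, and then applying $\langle-\rangle_x$. We ignore the resulting shift of degrees.

\begin{prop}\label{prop:resolution}
The map $\int\colon\mathbf C\to\cK_y$ is surjective and has acyclic kernel. For every $c\in A_{y,\hbar}$, the same holds for
\[
\int\colon e^{c/\hbar}\,\mathbf C\otimes\Lambda(dy)\longrightarrow e^{c/\hbar}\,\cK_y\otimes\Lambda(dy),
\]
where the differentials now include the de Rham differential in $y$.
\end{prop}
\begin{proof}
The first map is a composition of surjective chain maps. The first of these replaces $\bP$ by $\cG_{y,x,\hbar,u}$. The next one integrates out $u$, and the others integrate out $x_d,\dots,x_1$ in turn. They are quasi-isomorphisms by Theorem \ref{thm:stokes}, by \eqref{eq:laplace} and by Lemma \ref{lem:gauss}, respectively. In each case one uses the finite filtration by the form degree in the remaining variables.

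All these maps are $A_{y,\hbar}$-linear and commute with the $\partial/\partial y_i$. The second claim therefore follows from the finite filtration by the degree in $dy$.
\end{proof}

\subsection{Removing the Faces}

We now trade the half-line, the cubes and the tori for spectators. Substitute $u=\frac12(x_{d+1}^2+x_{d+2}^2)$, and map $GL_2$ to $\Af^1\times\Gm$ by
\[
w=\det g,\qquad s=g_{11}g_{22}/w,\qquad\text{so that}\qquad1-s=-g_{12}g_{21}/w .
\]
Consider the closed rational forms
\[
\theta=\frac{x_{d+1}dx_{d+2}-x_{d+2}dx_{d+1}}{2u},\qquad\eta=\frac{dg_{11}}{g_{11}}\wedge\frac{dg_{12}}{g_{12}} .
\]
Let $\nu$ be an element of $\mathbf C$ or of $e^{c/\hbar}\mathbf C\otimes\Lambda(dy)$, represented on $\Af^n\times\Gm^n$. Let $\nu^\sharp$ be its pullback under these substitutions, multiplied on the right by $\theta\wedge\eta_1\wedge\dots\wedge\eta_n$.

\begin{lemma}\label{lem:angular}
The form $\nu^\sharp$ has no poles: apart from the exponential, its coefficients are algebraic series over $GL_2^n$ divided by a power of $\hbar$. We have $d(\nu^\sharp)=(d\nu)^\sharp$. Up to non-zero constants,
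\[
\Big(e^{-u/\hbar}du\wedge\prod_{i=1}^n ds_i\wedge\frac{dw_i}{w_i}\Big)^\sharp=\gamma_n\qquad\text{and}\qquad\int\nu^\sharp=\int\nu .
\]
\end{lemma}
\begin{proof}
Since $\nu$ vanishes on the faces, each of its terms is divisible by $u$ or $du$, and for each $i$ by $s_i(1-s_i)$ or $ds_i$. The forms $u\theta$, $du\wedge\theta=dx_{d+1}\wedge dx_{d+2}$ and $s(1-s)\eta$ are regular. The form $ds\wedge\eta$ has no pole along $g_{11}=0$, because $ds\wedge dg_{11}/g_{11}=d(g_{22}/w)\wedge dg_{11}$. The formula for $1-s$ excludes a pole along $g_{12}=0$ in the same way. This proves regularity. Compatibility with $d$ holds because $\theta$ and $\eta$ are closed.

A direct computation gives
\[
ds\wedge\frac{dw}w\wedge\eta=\pm w^{-2}\,dg_{11}\wedge dg_{12}\wedge dg_{21}\wedge dg_{22},
\]
which is an invariant volume form. Finally, the Gaussian average of $u^k$ is $k!\,\hbar^k=\cL u^k$. On $U(2)$ we have $s=|g_{11}|^2$, and $(s,w)$ pushes the Haar measure forward to the uniform measure on $[0,1]\times S^1$.
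\end{proof}

The last observation and Theorem \ref{thm:stokes} also show that the series of geometric origin are exactly the Haar averages of algebraic series pulled back to the groups $U(2)^n$.

\subsection{Proofs of the Completeness Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw that the second condition implies the first. Conversely, let $\mu=\mu_1-\mu_0$ satisfy $\int\mu=0$. We have to show that $\mu\approx0$. By Proposition \ref{prop:normal}, we may assume that $\mu=e^{(c_0+c-q)/\hbar}\alpha$ is Gaussian.

Then $\mu\wedge e^{-u/\hbar}du$ is a closed element of $e^{(c_0+c)/\hbar}\mathbf C\otimes\Lambda(dy)$ with zero integral. By Proposition \ref{prop:resolution}, for some $n$ we have
\[
\mu\wedge e^{-u/\hbar}du\wedge\prod_{i=1}^nds_i\wedge\frac{dw_i}{w_i}=d\nu,\qquad\int\nu=0,
\]
where $\nu$ vanishes on the faces. By Lemma \ref{lem:angular}, $\nu^\sharp$ is an algebraic half-density with zero integral, and $d\nu^\sharp$ is a non-zero multiple of $\mu\wedge\gamma_n$. Lemma \ref{lem:homotopy} gives $\mu\approx0$.
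\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SD}]
We treat $y$ as a parameter. Left-invariant vector fields form a frame on $GL_2^n$ and preserve $\vol$. So the displayed identity says that $a\,e^{S/\hbar}dx_1\cdots dx_d\wedge\gamma_n$ is the differential of $e^{S^+/\hbar}$ times a form with algebraic coefficients. This implies that the Feynman expansion vanishes.

Conversely, suppose that it vanishes. The substitution of Lemma \ref{lem:morse} does not affect the existence of such a primitive, since it has an algebraic inverse. It does not affect the Feynman expansion either, by Lemma \ref{lem:homotopy} applied to the closed top form $a\,e^{S/\hbar}dy\,dx$. After dividing by $e^{c/\hbar}$, we may thus assume that $S=-q$ and $\langle a\rangle_x=0$. Then $a\,e^{-(q+u)/\hbar}dx\wedge du$ equals $d\nu$ in $\mathbf C$ by Proposition \ref{prop:resolution}, and a multiple of $\nu^\sharp$ is the required primitive.
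\end{proof}

\begin{example}[Spectators are needed]\label{ex:needed}
Let $S=-x^2/2+x^4$ and $a=x$. The Feynman expansion vanishes by parity. Suppose that $\hbar h'+S'h=x$ with $h$ algebraic over $\CC(x,\hbar)$. Taking the normalized trace, we may assume that $h$ is rational. A pole of $h$ in the variable $x$ would give a pole of higher order in $h'$, so $h$ is a polynomial in $x$. Then the left-hand side is zero or has degree at least $3$, a contradiction.
\end{example}

\subsection{Relations of Quantum $L_\infty$ Algebras}

Let $S^U$ and $S^V$ be algebraic quantum $L_\infty$ algebras on $U$ and $V$. Let $L\colon U\to V$ be a Lagrangian relation with factorization cospan $U\twoheadrightarrow R\twoheadleftarrow V$. Assume that the two reductions are non-degenerate, with kernels $I$ and $J$, and that they induce the same free action $\Sfree^R$ on $R$. Write the normalized pushforwards of $e^{S^U/\hbar}$ and $e^{S^V/\hbar}$ as $Z_Ue^{\Sfree^R/\hbar}$ and $Z_Ve^{\Sfree^R/\hbar}$, where $Z_U,Z_V=1+(\text{weight}\ge1)$. Then $L$ is a \emph{relation of quantum $L_\infty$ algebras} in the sense of \cite[Sec.~4.4]{JPZ24} when $Z_U=\kappa Z_V$ for some Laurent series $\kappa(\hbar)$.

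The factor $\kappa$ is usually divergent, but it can be absorbed by a finite construction. On
\[
W=R\oplus(I\oplus QI)\oplus(J\oplus QJ)
\]
consider the actions
\[
S_0=S^U+S^V|_J,\qquad S_1=S^V+S^U|_I ,
\]
where the restrictions are extended constantly along $QJ$ and $QI$. The operator $\Delta$ kills every function of the coordinates of $J$ alone, and likewise for $I$. Hence $S_0$ and $S_1$ are algebraic quantum $L_\infty$ algebras with the same free part. They are polynomial if $S^U$ and $S^V$ are.

The reductions along $J$ and $I$ form an orthogonal span $U\twoheadleftarrow W\twoheadrightarrow V$. Up to normalization, $S^U$ is the effective action of $S_0$ and $S^V$ is the effective action of $S_1$.

\begin{cor}\label{cor:relations}
The Lagrangian relation $L$ is a relation of quantum $L_\infty$ algebras if and only if $e^{S_0/\hbar}$ and $e^{S_1/\hbar}$ are stably homotopic over $R$. In that case, both theories are obtained from a single closed algebraic half-density by fixing $t=0$ or $t=1$ and integrating out fields.
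\end{cor}
\begin{proof}
The reduction $W\twoheadrightarrow R$ along $I\oplus J$ is non-degenerate. By Fubini's theorem, the pushforwards of $e^{S_0/\hbar}$ and $e^{S_1/\hbar}$ are $e^{\Sfree^R/\hbar}$ times $Z_V(0)Z_U$ and $Z_U(0)Z_V$, respectively. The series $Z_U(0)$ and $Z_V(0)$ are invertible, so these agree exactly when $Z_U$ and $Z_V$ are proportional. Now apply Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Results from Motivic Homotopy Theory}

For a complex variety $X$, let $\mathbf{DA}(X)$ be the category of $\Gm$-spectra of $\Af^1$-invariant Nisnevich sheaves of complexes of $\CC$-vector spaces on smooth $X$-schemes. Affine schemes suffice to define it. We write $L_{\Af^1}$ for the $\Af^1$-localization of presheaves, computed by the singular complex, and $L_{\mathrm{mot}}$ for the motivic localization. We use the following results.

\begin{itemize}
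\item[(M1)] The global sections of the object defined by a prespectrum $(F_n)$ are $\colim_n(L_{\mathrm{mot}}F_n)(\Gm^{\wedge n})$. Inverse images are computed levelwise by left Kan extension, which for a smooth map is restriction. Direct images along projective maps commute with base change, and there is descent for finite closed covers. See \cite{Ayo07} and \cite[Thm.~2.4.50, Prop.~3.3.10]{CD19}.

\item[(M2)] Let $\mathcal H$ be a homotopy invariant presheaf with transfers over $\CC$. By Voevodsky's theorems \cite[Lectures 22--24]{MVW06}, the presheaves $H^p_{\mathrm{Nis}}(-,\mathcal H_{\mathrm{Nis}})$ are homotopy invariant, and their formation commutes with the contraction $\mathcal H\mapsto\mathcal H(-\wedge\Gm)$. In particular, $R\Gamma_{\mathrm{Nis}}(\Gm^{\wedge n},\mathcal H_{\mathrm{Nis}})=\mathcal H(\Gm^{\wedge n})$.

\item[(M3)] Traces of differential forms make $\Omega^\bullet$ a complex of presheaves with transfers on smooth complex varieties \cite{LW09}.

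\item[(M4)] If $(\Lambda,\mathfrak a)$ is a Henselian pair and $T$ is a smooth affine $\Lambda$-scheme, then $T(\Lambda)\to T(\Lambda/\mathfrak a)$ is surjective \cite{Elk73}.
\end{itemize}

\subsection{Inverse Images and Henselizations}

Let $i\colon\{0\}\to\Af^N$ be the inclusion, and let $F$ be a presheaf of complexes on smooth affine $\Af^N$-schemes. Let $i^{-1}F$ be its homotopy left Kan extension along $T\mapsto T_0$, the fibre over $0$. Put $i^\flat F(Y)=\colim_TF(T)$, with $T$ as in \eqref{eq:hensel}.

Both functors preserve homotopy colimits. On the presheaf represented by $T$ they give the linearizations of $Y\mapsto T(A_z(Y))$ and $Y\mapsto T_0(Y)$. Reduction modulo $z$ therefore defines a natural map $i^\flat F\to i^{-1}F$. It is compatible with products with $\Gm$, so it extends to prespectra.

\begin{lemma}\label{lem:flat}
The map $i^\flat F\to i^{-1}F$ is an $\Af^1$-equivalence.
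\end{lemma}
\begin{proof}
It suffices to treat representable presheaves. We show that $T(A_z(Y\times\Delta^\bullet))\to T_0(Y\times\Delta^\bullet)$ is a trivial Kan fibration, where $\Delta^\bullet$ denotes the algebraic simplices.

Let $\Lambda=A_z(Y\times\Delta^k)$, and let $\mathfrak b\subset\Lambda$ be the ideal of $\partial\Delta^k$. The ring $\Lambda$ is flat over $\cO(Y\times\Delta^k)$, and Henselization commutes with quotients. Hence $\Lambda/\mathfrak b$ is the limit of the rings attached to the proper faces. A lifting problem for $\partial\Delta^k\subset\Delta^k$ is thus a point of $T$ with values in
\[
\Lambda/\mathfrak b\times_{\Lambda/(\mathfrak b+(z))}\Lambda/(z)=\Lambda/(\mathfrak b\cap(z)).
\]
The pair $(\Lambda,\mathfrak b\cap(z))$ is Henselian, because $(\Lambda,(z))$ is. The point lifts by (M4).
\end{proof}

\subsection{Localization of the Complex of Algebraic Forms}

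Let $X$ be smooth and projective over $\Af^N$. Consider the presheaf $G(Y)=H(X,\cA(Y))$, computed by the Čech complex of a finite affine cover of $X$.

\begin{lemma}\label{lem:local}
There is a quasi-isomorphism $H(X,\bP)\simeq\colim_n(L_{\mathrm{mot}}G)(\Gm^{\wedge n})[n]$, natural in $X$, where the transition maps multiply by $dw/2\pi iw$.
\end{lemma}
\begin{proof}
\textbf{The $\Af^1$-localization.} Put $\cA_m(Y)=\cA(Y\times\Af^m,\partial)$, with faces only in the factor $\Af^m$, and put $\cA_\infty=\colim_m\cA_m[m]$. Let $\cA'_m(Y)\subset\cA_m(Y\times\Af^1_s)$ consist of the forms vanishing at $s=0$. Restriction to $s=1$ gives an exact sequence
\[
0\to\cA_{m+1}\to\cA'_m\to\cA_m\to0,
\]
whose connecting map is multiplication by $ds$, up to sign. The presheaf $\cA'_m$ is $\Af^1$-contractible, by rescaling $s$. Hence $\cA\to\cA_\infty$ is an $\Af^1$-equivalence.

Next, let $\omega\in\cA_m(Y\times\Af^1_t)$ be closed. Let $\omega_0$ and $\widetilde\omega$ be its pullbacks along $t\mapsto0$ and $t\mapsto st$. The form $\widetilde\omega-(1-s)\omega_0-s\omega$ vanishes at $s=0,1$, and its differential is $ds\wedge(\omega_0-\omega)$. So $\omega$ and $\omega_0$ are cohomologous in $\cA_\infty$, which shows that $\cA_\infty$ is $\Af^1$-invariant.

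All these maps are $D$-linear. Therefore $L_{\Af^1}G=H(X,\cA_\infty)$, and
\[
H(X,\bP)=\colim_n(L_{\Af^1}G)(\Gm^{\wedge n})[n].
\]

\noindent\textbf{Transfers.} Extend $\cA$ to all smooth $Y$ as the subcomplex of $\Omega^\bullet(Y)[[z]]$ consisting of the series which are algebraic at the generic points. The transfers of (M3) act on $\Omega^\bullet[[z]]$ coefficientwise, and hence $D$-linearly. They preserve $\cA$. Indeed, at a generic point, the transfer along a correspondence is a pullback to its smooth locus followed by a sum over Galois conjugates. Both operations preserve algebraicity. So $G$ is a complex of presheaves with transfers.

The cohomology presheaves of $L_{\Af^1}G$ are therefore homotopy invariant presheaves with transfers. Apply (M2) to the hypercohomology spectral sequence, which converges because the Nisnevich cohomological dimension is finite. It shows that the Nisnevich localization of $L_{\Af^1}G$ is $\Af^1$-invariant, so that it equals $L_{\mathrm{mot}}G$. It also shows that $(L_{\Af^1}G)(\Gm^{\wedge n})\to(L_{\mathrm{mot}}G)(\Gm^{\wedge n})$ is a quasi-isomorphism.
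\end{proof}

\subsection{Descent to the Special Fibre}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $\mathbf\Omega\in\mathbf{DA}(\Spec\CC)$ be the de Rham spectrum. Its $n$-th level is $Y\mapsto R\Gamma(Y,\Omega^\bullet)[n]$, and its structure maps multiply by $dw/2\pi iw$. Let $\mathbf\Omega_X$ be its inverse image on $X$.

For any smooth $X$ with a projective map $\pi\colon X\to\Af^N$, the spectrum $\pi_*\mathbf\Omega_X$ has levels
\[
F_n(T)=R\Gamma(X\times_{\Af^N}T,\Omega^\bullet)[n].
\]
By \eqref{eq:hensel}, $i^\flat F_n=G[n]$. Now (M1) and Lemmata \ref{lem:flat} and \ref{lem:local} give
\begin{equation}\label{eq:stalk}
H(X,\bP)\simeq R\Gamma\big(\{0\},i^*\pi_*\mathbf\Omega_X\big),
\end{equation}
naturally in $X$.

Let $X$ be as in the proposition, with inclusions $\iota_J\colon X_J\to X$. Let $\mathcal C$ be the cone of
\[
\mathbf\Omega_X\longrightarrow\holim_{J\ne\emptyset}\iota_{J*}\mathbf\Omega_{X_J}.
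\]
By descent for closed covers, the restriction of $\mathcal C$ to $\pi^{-1}(0)$ vanishes. Base change for the projective map $\pi$ then gives $i^*\pi_*\mathcal C=0$. Applying \eqref{eq:stalk} to $X$ and to all $X_J$ proves the proposition.
\end{proof}

\end{document}
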